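\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bd}{\partial_\infty}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}

\title[Subgroups of locally compact hyperbolic groups]{Subgroups, Coarse Embeddings and Boundary Dimension for Locally Compact Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

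\begin{abstract}
Let $G$ be a locally compact hyperbolic group whose boundary has cohomological dimension at most one over a ring $R$. We prove that every closed subgroup of $G$ of type $\FP_2$ over a ring $R'$ is hyperbolic, provided that the characteristic of $R$ is not a unit in $R'$. The same holds for every geodesic space that coarsely embeds in $G$, and in this generality we show that the condition on the rings is necessary.

We also extend the Bestvina--Mess formula to totally disconnected locally compact groups, and prove a version of the main result for arbitrary hyperbolic spaces of asymptotic dimension at most two. These results answer both questions raised by Arora, Castellano, Corob Cook and Mart\'inez-Pedroza in their work on Gersten's subgroup theorem.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group is \emph{hyperbolic} if it is compactly generated and its word metric is Gromov hyperbolic~\cite{CCMT}. The class contains the discrete hyperbolic groups, the simple Lie groups of rank one with finite centre, and many totally disconnected locally compact groups (TDLC-groups) acting on trees and buildings.

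Hyperbolicity does not pass to closed subgroups in general, but in dimension two it does under a finiteness assumption. Gersten~\cite{Ge96} proved that subgroups of type $\FP_2$ of discrete hyperbolic groups of cohomological dimension two are hyperbolic. Arora, Castellano, Corob Cook and Mart\'inez-Pedroza~\cite{ACCM} obtained an analogue for compactly presented subgroups of TDLC-groups, using the rational discrete cohomological dimension $\ccd_\Q$ of~\cite{CW}. They asked whether type $\FP_2$ is enough, and whether there is such a theorem for all locally compact hyperbolic groups.

We answer both questions by measuring dimension on the Gromov boundary $\bd G$. All rings are associative with $1\neq0$. For a compact metrizable space $Z$, let $\dim_R Z$ be the supremum of the integers $k$ such that the \v{C}ech cohomology $\check H^k(Z,F;R)$ is non-zero for some closed $F\subseteq Z$, and set $\dim_R\emptyset=-1$. A group or geodesic space is of \emph{type $\FP_2(R)$} if, in a graph quasi-isometric to it, the $1$-cycles over $R$ are spanned by loops of bounded length; see \S\ref{ss:fp}. Compactly presented groups have this property over every ring. Our main result is the following.

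\begin{thm}\label{thm:main}
Let $R$ and $R'$ be rings such that the characteristic of $R$ is not a unit in $R'$. Let $G$ be a locally compact hyperbolic group with $\dim_R\bd G\leq1$. Let $H$ be a compactly generated closed subgroup of $G$ or, more generally, a compactly generated locally compact group or a geodesic metric space that coarsely embeds in $G$. Then $H$ is hyperbolic if and only if it is of type $\FP_2(R')$.
\end{thm}

The condition on the rings holds if $R'=R$, and it holds for every $R'$ if $R=\Q$. For a discrete hyperbolic group, $\ccd_R(G)\leq2$ implies $\dim_R\bd G\leq1$ by~\cite{BM}; for TDLC-groups see Theorem~\ref{thm:BM}. Thus Theorem~\ref{thm:main} contains the following earlier results.
\begin{itemize}
\item The case where $G$ is discrete with $\ccd_R(G)\leq2$, $H$ is a subgroup and $R'=R$. This is due to Bader, Kropholler and Vankov~\cite{BKV}, after work over $\Z$ by Gersten~\cite{Ge96} and over $\Q$ by Arora and Mart\'inez-Pedroza~\cite{AM} and Petrosyan and Vankov~\cite{PV}.
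\item The case where $G$ is a TDLC-group with $\ccd_\Q(G)\leq 2$ and $H$ is a compactly presented closed subgroup~\cite[Theorem 1.1]{ACCM}.
\item The case where $G$ is discrete of geometric dimension two and $H$ is a finitely presented group that coarsely embeds in $G$. This is due to Kropholler and Pengitore~\cite{KP}.
\end{itemize}

The bound on the dimension cannot be raised, as shown by the unipotent subgroup $\mathbb C$ of $\mathrm{PSL}_2(\mathbb C)$ and by Brady's discrete example~\cite{Br}. One might hope to drop the condition on the rings. In fact the theorem fails for every pair of rings that it excludes.

\begin{thm}\label{thm:sharp}
Suppose that the characteristic of $R$ is a unit in $R'$. Then there are a torsion-free discrete hyperbolic group $G$ with $\dim_R\bd G\leq1$ and a non-hyperbolic graph of bounded valence and type $\FP_2(R')$ that coarsely embeds in $G$.
\end{thm}

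Our examples are not subgroups, and we leave the following open.

\begin{ques}
Is the condition on the rings needed when $H$ is a closed subgroup?
\end{ques}

The link with rational discrete cohomology is the next formula. It is due to Bestvina and Mess~\cite{BM} for discrete groups, and it was proposed for TDLC-groups in the introduction of~\cite{ACCM}.

\begin{thm}\label{thm:BM}
Every hyperbolic TDLC-group $G$ satisfies $\ccd_\Q(G)=\dim_\Q\bd G+1$.
\end{thm}

Together with Theorem~\ref{thm:main}, this answers~\cite[Question 1]{ACCM}.

\begin{cor}\label{cor:tdlc}
Let $G$ be a hyperbolic TDLC-group with $\ccd_\Q(G)\leq2$. Every closed subgroup of $G$ of type $\FP_2$ in the sense of~\cite{CW} is hyperbolic, and hence compactly presented.
\end{cor}

\begin{proof}
Theorem~\ref{thm:BM} gives $\dim_\Q\bd G\leq 1$, and the subgroup is of type $\FP_2(\Q)$ by Lemma~\ref{lem:fp}. Apply Theorem~\ref{thm:main} with $R=R'=\Q$.
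\end{proof}

The proof of Theorem~\ref{thm:main} starts from the observation behind~\cite{Ge96,KP}: in a contractible $2$-complex, a $1$-cycle has only one filling. We have no such complex, and no equivariant resolution either. Instead we construct an operator of bounded displacement on the $2$-chains of a Rips complex which sends all fillings of a cycle to the same filling. For a loop in $H$, this filling lies close to $H$ and also close to a disc of linear area in $G$, and that forces $H$ to be hyperbolic. Non-equivariant operators of this kind also underlie Margolis's coarse cohomological dimension~\cite{Ma}.

\subsection*{Asymptotic dimension}
When the asymptotic dimension is at most two, the operator can be written down directly, and neither properness nor a group action is needed. The last sentence below answers~\cite[Question 2]{ACCM}.

\begin{thm}\label{thm:asdim}
Let $X$ be a geodesic hyperbolic space with $\asdim X\leq2$. A geodesic space that coarsely embeds in $X$ is hyperbolic if and only if it is of type $\FP_2$ over some ring. In particular, compactly presented closed subgroups of a locally compact hyperbolic group of asymptotic dimension at most two are hyperbolic.
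\end{thm}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and recalls facts about Rips complexes. Section~\ref{sec:criterion} gives a criterion for hyperbolicity. Section~\ref{sec:boundary} turns the dimension of the boundary into a statement about chains and proves Theorem~\ref{thm:BM}. Theorems~\ref{thm:main} and~\ref{thm:asdim} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:example}.

\section{Rips complexes, finiteness properties and hyperbolicity}\label{sec:prelim}

\subsection{Graphs and coarse embeddings}
Graphs are simplicial and connected, but need not be locally finite. We identify a graph with its vertex set, carrying the path metric. Closed balls and neighbourhoods are written $B(x,r)$ and $N_r(A)$. The \emph{Rips complex} $P_r(A)$ has as simplices the finite subsets of $A$ of diameter at most $r$. A chain or cochain is \emph{supported in $A$} if every simplex with non-zero coefficient has all its vertices in $A$.

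Joining nearby points of a maximal separated net shows that geodesic spaces and compactly generated locally compact groups are quasi-isometric to graphs. For a group, counting with Haar measure shows that the graph can be taken of bounded valence. For a TDLC-group one can take a \emph{Cayley--Abels graph}, a locally finite graph on which the group acts vertex-transitively with compact open stabilizers. See~\cite{CH} for background.

A map $f\colon Y\to X$ is a \emph{coarse embedding} if for every $r$ there is $s$ such that $\dist(y,y')\leq r$ implies $\dist(fy,fy')\leq s$, and $\dist(fy,fy')\leq r$ implies $\dist(y,y')\leq s$. The inclusion of a compactly generated closed subgroup is an example, since the bounded sets of a word metric are the relatively compact ones.

\subsection{Type $\FP_2$}\label{ss:fp}
Let $Y$ be a graph and $r\geq1$. Each edge of $P_r(Y)$ is homotopic to a geodesic of $Y$, so the edge loops of $Y$ generate $H_1(P_r(Y);R)$.

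\begin{defn}
A graph $Y$ is of \emph{type $\FP_2(R)$} if $H_1(P_r(Y);R)=0$ for some $r\geq1$, and hence for all large $r$.
\end{defn}

This is a quasi-isometry invariant, so it makes sense for geodesic spaces and compactly generated groups. A compactly generated group is compactly presented exactly when $P_r(Y)$ is simply connected for large $r$~\cite[\S8.A]{CH}.

Let $H$ be a TDLC-group. A $\Q[H]$-module is \emph{discrete} if all its elements have open stabilizers. The invariant $\ccd_\Q(H)$ and the property $\FP_2$ of~\cite{CW} are defined by projective resolutions of $\Q$ in the category of discrete modules. Direct summands of permutation modules with compact open stabilizers are projective~\cite[Corollary 3.3]{CW}. If $Y$ is a Cayley--Abels graph, then $C_k(P_r(Y);\Q)$ is a summand of the permutation module on the ordered $k$-simplices, so it is finitely generated and projective.

\begin{lem}\label{lem:fp}
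A TDLC-group of type $\FP_2$ in the sense of~\cite{CW} is of type $\FP_2(\Q)$. A discrete group of type $\FP_2$ over $R$ in the usual sense is of type $\FP_2(R)$.
\end{lem}

\begin{proof}
The TDLC-group is compactly generated~\cite[Proposition 5.3]{CW}; let $Y$ be a Cayley--Abels graph. Schanuel's lemma, applied to $C_1(Y;\Q)\to C_0(Y;\Q)\to\Q\to0$, shows that the module of $1$-cycles is finitely generated. So it is spanned by cycles of uniformly bounded diameter, and these bound in $P_r(Y)$ for large $r$. The discrete case is the same, with a Cayley graph.
\end{proof}

\subsection{Hyperbolic graphs}\label{ss:hyp}
Let $X$ be a hyperbolic graph with base point $o$. Put $|x|=\dist(o,x)$ and $(x|y)=\frac12(|x|+|y|-\dist(x,y))$. Extend this product to $X\cup\bd X$ as in~\cite[III.H.3]{BH}, and fix $\delta>0$ such that
\[ (x|z)\geq\min\{(x|y),(y|z)\}-\delta\qquad(x,y,z\in X\cup\bd X)\]
for every choice of base point. Fix an even integer $d\geq8\delta$, and write $P(A)=P_d(A)$ and $P=P(X)$. A set $A\subseteq X$ is \emph{star-shaped} if it contains $o$ and a geodesic from $o$ to each of its points. The next lemma is Rips's argument.

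\begin{lem}\label{lem:rips}
Let $A\subseteq X$ be finite and let $v\in A$ be farthest from $o$. Suppose that $A$ contains the point $v'$ at distance $d/2$ from $v$ on some geodesic $[o,v]$. Then $P(A)$ deformation retracts to $P(A\setminus\{v\})$. Consequently every star-shaped set spans a contractible subcomplex of $P$.
\end{lem}

\begin{proof}
If $u\in A$ and $\dist(u,v)\leq d$, then $(u|v')\geq\min\{(u|v),|v'|\}-\delta$ gives
\[\dist(u,v')\leq\max\{\dist(u,v)-d/2,\ |u|-|v'|\}+2\delta\leq d/2+2\delta\leq d.\]
So $v\mapsto v'$ defines a simplicial retraction contiguous to the identity. Repeating this reduces a finite star-shaped set to a subset of $B(o,d/2)$, which spans a simplex. Every star-shaped set is a directed union of finite ones.
\end{proof}

In particular $P$ is contractible, so hyperbolic graphs are of type $\FP_2$ over every ring. Since the base point is arbitrary, every ball also spans a contractible subcomplex.

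We use the linear isoperimetric inequality~\cite[III.H.2.6--2.7]{BH} in this form: if $d$ is large, there is $C$ such that every edge loop of length $\ell$ in $P$ bounds an integral $2$-chain supported in a set of at most $C\ell$ vertices.

\section{A homological criterion for hyperbolicity}\label{sec:criterion}

Homological isoperimetric criteria for hyperbolicity go back to Gersten~\cite{Ge96}; for groups and arbitrary coefficients see Kielak and Kropholler~\cite{KK}. We need a version that counts only the vertices of a filling and assumes no local finiteness. The proof adapts the classical argument with thick triangles; compare~\cite[III.H.2.9]{BH}.

\begin{prop}\label{prop:criterion}
Let $Y$ be a graph and $\K$ a field. Suppose that there are positive integers $s$ and $C$ such that every edge loop of length $\ell$ in $Y$ bounds a chain in $C_2(P_s(Y);\K)$ supported in a set of at most $C\ell$ vertices. Then $Y$ is hyperbolic.
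\end{prop}

\begin{proof}
The \emph{thickness} of a geodesic triangle is the largest distance from a vertex on one side to the union of the other two sides. Fix $n$, and let $\rho$ be the largest thickness of a triangle of perimeter at most $n$. We bound $\rho$ independently of $n$. Assume that $\rho\geq1$, and that it is attained at a point $x\in[a,b]$ in a triangle with corners $a,b,z$. Call a path \emph{remote} if all its vertices are at distance at least $\rho$ from $x$. The sides $[a,z]$ and $[b,z]$ are remote.

\emph{Step 1: a short loop.} Let $a'\in[x,a]$ be at distance $\min\{2\rho,\dist(x,a)\}$ from $x$, and let $a''$ be a point of $[a,z]\cup[b,z]$ closest to $a'$. A geodesic $[a',a'']$ has length at most $\rho$. It is remote, because either $\dist(x,a')=2\rho$ or $a'=a''=a$. Define $b'$ and $b''$ in the same way. Then $\dist(a'',b'')\leq6\rho$.

We claim that a remote path of length at most $24\rho$ joins $a''$ to $b''$. If they lie on the same one of the sides $[a,z]$, $[b,z]$, use that side. If not, and $\dist(a'',z)\leq8\rho$, go through $z$. In the remaining case, let $z'\in[a'',z]$ be at distance $8\rho$ from $a''$. The triangle formed by the subsegments $[a'',z]$, $[b'',z]$ and a geodesic $[a'',b'']$ has perimeter at most $n$, and $z'$ is at distance at least $2\rho$ from $[a'',b'']$. So $z'$ is within $\rho$ of some $z''\in[b'',z]$. As $\dist(x,z')\geq5\rho$, the path through $a'',z',z'',b''$ is remote. Its length is at most $8\rho+\rho+15\rho$, which proves the claim.

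We obtain a loop $c$ of length at most $30\rho$, made of $[a',b']$ and a remote path.

\emph{Step 2: slicing a filling.} Let $\partial\beta=c$, where $\beta$ is supported in a set $V$ with $|V|\leq30C\rho$. For an integer $t$ with $s\leq t<\rho$, let $c_t$ and $\beta_t$ be the parts of $c$ and $\beta$ on simplices contained in $B(x,t)$. Then $c_t$ is a geodesic of length $2t$. The two expressions
\[ e=c_t-\partial\beta_t=\partial(\beta-\beta_t)-(c-c_t)\]
show that $e$ is supported in $V_t=\{v\in V: t-s<\dist(x,v)\leq t\}$. Since $\partial e=\partial c_t$, the endpoints of $c_t$ lie in one component of $P_s(V_t)$. Hence $|V_t|\geq2t/s$.

Take $t=s,2s,\dots,js$, where $js<\rho\leq(j+1)s$. These sets $V_t$ are disjoint, so $j(j+1)\leq|V|\leq30Cs(j+1)$. Therefore $\rho\leq s(30Cs+1)$.
\end{proof}

\section{Cohomological dimension and the boundary}\label{sec:boundary}

In this section $X$ is an unbounded hyperbolic graph of bounded valence, with the notation of \S\ref{ss:hyp}. So $P$ is finite-dimensional and uniformly locally finite. We write $C_c^*$ for finitely supported cochains, $\partial^*$ for the coboundary and $H_c^*$ for the cohomology.

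\subsection{Cohomology of limit sets}
For $A\subseteq X$, let $\bd A\subseteq\bd X$ be its set of accumulation points. When $A$ is a whole Cayley graph, the next statement is due to Bestvina and Mess~\cite{BM}; for the comparison between a hyperbolic space and its boundary see also~\cite{FO}. We give a proof because we need it for subsets.

\begin{prop}\label{prop:limit}
Let $A$ be an infinite star-shaped set. For any coefficients and any $k\geq0$, the group $H_c^{k+1}(P(A))$ is isomorphic to the reduced \v{C}ech cohomology of $\bd A$ in degree $k$, naturally with respect to inclusions of such sets.
\end{prop}

\begin{proof}
Put $A_t=\{a\in A:|a|\geq t\}$ for integers $t$. As $P(A)$ is contractible,
\begin{equation}\label{eq:ends}
H_c^{k+1}(P(A))=\varinjlim_t H^{k+1}(P(A),P(A_t))\cong\varinjlim_t\widetilde H^k(P(A_t)).
\end{equation}
For $S\subseteq X\cup\bd X$, let $U_t(S)$ be the complex whose simplices are the finite sets $\sigma\subseteq S$ with $(x|y)\geq t$ for all $x,y\in\sigma$, including $x=y$. Put $\mathcal H^k(S)=\varinjlim_t\widetilde H^k(U_t(S))$. The complexes $U_t(\bd A)$ and the Vietoris complexes of open covers of the compact space $\bd A$ are mutually cofinal. Hence $\mathcal H^k(\bd A)$ is the reduced Alexander--Spanier cohomology of $\bd A$, which agrees with \v{C}ech cohomology~\cite[Chapter 6]{Sp}.

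Let $\bar A=A\cup\bd A$, and let $S$ be $A$ or $\bd A$. Given $t$, there is $t'\geq t+2\delta$ such that each vertex $x$ of $U_{t'}(\bar A)$ admits a point $q(x)\in S$ with $(x|q(x))\geq t+2\delta$. For $S=A$ this is the definition of $\bd A$, and for $S=\bd A$ it follows from compactness of $\bar A$. Take $q(x)=x$ for $x\in S$. Then $q\colon U_{t'}(\bar A)\to U_t(S)$ is simplicial, and it is contiguous to the inclusion in $U_t(\bar A)$. Thus inclusions induce isomorphisms
\[\mathcal H^k(A)\cong\mathcal H^k(\bar A)\cong\mathcal H^k(\bd A).\]

It remains to show that the inclusions $i_t\colon P(A_{t+d})\to U_t(A)$ identify $\mathcal H^k(A)$ with~\eqref{eq:ends}. For each $x\in A$ fix a geodesic $[o,x]\subseteq A$, and let $r_t(x)$ be its point at distance $t$ from $o$. If $(x|y)\geq t$, then $(r_t(x)|y)\geq t-\delta$ and $(r_t(x)|r_t(y))\geq t-2\delta$, so $\dist(r_t(x),r_t(y))\leq4\delta$. Hence $r_t\colon U_t(A)\to P(A_t)$ is simplicial, and $i_{t-d}r_t$ is contiguous to the inclusion $U_t(A)\to U_{t-d}(A)$.

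For a simplex $\sigma$ of $P(A_{t+d})$, let $T_\sigma\subseteq A_t$ be the union of the segments $[r_t(x),x]$ with $x\in\sigma$. By Lemma~\ref{lem:rips}, $P(T_\sigma)$ deformation retracts to the subcomplex spanned by its points $u$ with $|u|<t+d/2$. Since $(x|y)\geq t+d/2$ for $x,y\in\sigma$, two such points with $|u|\leq|v|$ satisfy $(u|v)\geq|u|-2\delta$, and so $\dist(u,v)\leq d/2+4\delta\leq d$. Thus this subcomplex is a simplex. The contractible complexes $P(T_\sigma)$ carry both $r_ti_t$ and the inclusion $P(A_{t+d})\to P(A_t)$, so these maps are homotopic.

It follows that the $i_t$ induce an isomorphism of direct limits. All the isomorphisms used are induced by inclusions or are connecting maps, which gives naturality.
\end{proof}

\subsection{Local chain contractions}
A linear map $h$ between groups of chains or finitely supported cochains of $P$ is \emph{local} if its matrix entries take finitely many values and there is $\rho$ such that $h(\sigma)$ is supported in $N_\rho(\sigma)$ for every simplex $\sigma$. Sums, composites and transposes of local maps are local.

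\begin{prop}\label{prop:contraction}
Suppose that $X$ is quasi-isometric to a compactly generated locally compact group $G$. Let $\K$ be a field and $n\geq1$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim_\K\bd G\leq n-1$.
\item $H_c^k(P;\K)=0$ for all $k>n$.
\item There are local maps $h_k\colon C_k(P;\K)\to C_{k+1}(P;\K)$, for $k\geq n$, such that $\partial h_k+h_{k-1}\partial=\id$ for all $k>n$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:limit} shows that (a) implies (b).

Assume (b). We first prove a uniform version of it:
\begin{itemize}
\item[$(*)$] For every $r$ there is $r'$ such that, for all $x\in X$ and $k>n$, each $k$-cocycle supported in $B(x,r)$ is the coboundary of a cochain supported in $B(x,r')$.
\end{itemize}
For $x=o$ this holds because the cocycles in question form a finite-dimensional space. For general $x$, left translations of $G$ provide mutually quasi-inverse quasi-isometries $f,g$ of $X$ with $f(x)$ at bounded distance from $o$. Here and below, all bounds are independent of $x$. As balls span contractible subcomplexes and $P$ is finite-dimensional, induction over skeleta gives chain maps $f_\#,g_\#$ extending $f,g$, and a homotopy $E$ with
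\[\id-g_\#f_\#=\partial E+E\partial,\]
such that $f_\#\sigma$, $g_\#\sigma$ and $E\sigma$ are supported within bounded distance of $f(\sigma)$, $g(\sigma)$ and $\sigma$ respectively. Let $\alpha$ be a $k$-cocycle supported in $B(x,r)$. Then $\alpha g_\#$ is a cocycle supported within bounded distance of $o$, so $\alpha g_\#=\beta\partial$ for some $\beta$ supported within bounded distance of $o$. Now $\alpha=(\beta f_\#+\alpha E)\partial$, which proves $(*)$.

Next we construct local maps $t^k\colon C_c^k\to C_c^{k-1}$ for $k>n$ such that
\begin{equation}\label{eq:t}
\partial^*t^k+t^{k+1}\partial^*=\id.
\end{equation}
Put $t^k=0$ for $k>\dim P$ and argue by descending induction. For a $k$-simplex $\sigma$ with dual cochain $\sigma^*$, the cochain $\alpha_\sigma=\sigma^*-t^{k+1}\partial^*\sigma^*$ is a cocycle supported within bounded distance of $\sigma$. By $(*)$, the equation $\partial^*\beta=\alpha_\sigma$ has a solution supported in a ball of fixed radius about a vertex of $\sigma$. This is a linear system of bounded size, with coefficients and constant terms in a fixed finite set. So only finitely many systems occur, up to relabelling. Choose one solution for each, and use it to define $t^k\sigma^*$. Then $t^k$ is local. Taking $h_{k-1}$ to be the transpose of $t^k$ gives (c).

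Assume (c). A cocycle $\alpha\in C_c^k$ with $k>n$ equals $\alpha h_{k-1}\partial$. So (b) holds, and $\check H^k(\bd X;\K)=0$ for $k\geq n$. Fix $k\geq n$ and a non-empty closed set $F\subseteq\bd X$. Choose $\rho$ such that each $h_k(\sigma)$ is supported in $N_\rho(\sigma)$. Let $A$ be the union of the geodesic rays from $o$ to $F$, and let $A'$ be the union of the geodesics from $o$ to points of $N_\rho(A)$. Both sets are star-shaped. For each $u\in A'$ there is $\xi\in F$ with $(u|\xi)\geq|u|-\rho-2\delta$, so $\bd A'=\bd A=F$.

By Proposition~\ref{prop:limit}, every class in $H_c^k(P(A);\K)$ is the restriction of a finitely supported cocycle $\alpha$ on $P(A')$. Extend $\alpha$ by zero to a cochain on $P$, and put $\alpha'=\alpha(\id-\partial h_k)$. Since $\partial h_k\partial=\partial$, this is a finitely supported cocycle on $P$. It agrees with $\alpha$ on $P(A)$, because $h_k$ takes chains of $P(A)$ to chains of $P(A')$. Hence $H_c^k(P;\K)\to H_c^k(P(A);\K)$ is onto. Equivalently, restriction from $\bd X$ to $F$ is onto on reduced \v{C}ech cohomology in degree $k-1$. The exact sequence of the pair gives $\check H^k(\bd X,F;\K)=0$, and (a) follows.
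\end{proof}

\subsection{The Bestvina--Mess formula for TDLC-groups}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Each side of the formula is zero exactly when $G$ is compact; for the left side see~\cite{CW}. So let $G$ be non-compact, let $X$ be a Cayley--Abels graph, and let $n\geq1$. We show that $\ccd_\Q(G)\leq n$ is equivalent to the conditions of Proposition~\ref{prop:contraction} for $\K=\Q$.

The complex $C_*=C_*(P;\Q)$ is a projective resolution of $\Q$, and $C_c^k\cong C_k$ as modules. Equivariant maps between these modules are local, since there are finitely many orbits of simplices.

If $\ccd_\Q(G)\leq n$, then $C_*$ is equivariantly homotopy equivalent to a complex that vanishes above degree $n$. So its identity map is equivariantly homotopic to a chain map vanishing above degree $n$, and this is (c).

Conversely, (b) says that $C_c^n\to C_c^{n+1}\to\cdots\to0$ is exact. Its terms are projective, so descending induction gives equivariant maps $t^k$ satisfying~\eqref{eq:t}. The transpose $h_n$ of $t^{n+1}$ is equivariant and satisfies $\partial h_n\partial=\partial$. Thus $\partial h_n$ projects $C_n$ onto $\partial C_{n+1}$, and
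\[0\to C_n/\partial C_{n+1}\to C_{n-1}\to\cdots\to C_0\to\Q\to0\]
is a projective resolution.
\end{proof}

\section{Proof of the subgroup theorem}\label{sec:proof}

In this section $\K$ is $\Q$ or $\F_p$.

\begin{defn}\label{def:filling}
A hyperbolic graph $X$ \emph{has filling operators over $\K$} if for every large even $d$ there are $D\geq d$ and a linear map $\pi\colon C_2(P_d(X);\K)\to C_2(P_D(X);\K)$ such that:
\begin{enumerate}[label=(F\arabic*)]
\item $\partial\pi=\partial$ and $\pi\partial=0$;
\item $\pi(\sigma)$ is supported in $N_D(\sigma)$ for every $2$-simplex $\sigma$;
\item if $\K=\Q$, the matrix entries of $\pi$ have a common denominator.
\end{enumerate}
\end{defn}

Condition (F3) is what allows the two rings in Theorem~\ref{thm:main} to have different characteristics when $R=\Q$.

\begin{prop}\label{prop:transfer}
Let $X$ be a hyperbolic graph that has filling operators over $\K$, and let $R'$ be a ring in which the characteristic of $\K$ is not a unit. If a graph $Y$ of type $\FP_2(R')$ admits a coarse embedding $f\colon Y\to X$, then $Y$ is hyperbolic.
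\end{prop}

\begin{proof}
Choose $r\geq 1$ such that $M=H_1(P_r(Y);\Z)$ satisfies $M\otimes R'=0$. Then $M$ does not map onto $\Z$. If $\K=\F_p$, it does not map onto $\F_p$ either, because $R'/pR'\neq0$. So every homomorphism from $M$ to a cyclic subgroup of $\K$ is zero.

Choose $d$ so large that $f$ induces a simplicial map $P_r(Y)\to P=P_d(X)$, and that \S\ref{ss:hyp} and Definition~\ref{def:filling} apply. Since $P$ is contractible, $\pi$ vanishes on $2$-cycles. For an integral $1$-cycle $c$ of $P_r(Y)$, put
\[\Phi(c)=\pi(\beta),\qquad\text{where $\beta\in C_2(P;\Z)$ and $\partial\beta=f_\#c$}.\]
This is independent of $\beta$ and additive in $c$, and $\partial\Phi(c)=f_\#c$ over $\K$.

\emph{Step 1: $\Phi(c)$ is supported in $N_D(f(Y))$.} If $c=\partial\alpha$ in $P_r(Y)$, this follows from (F2) with $\beta=f_\#\alpha$. So for a simplex $\tau$ not contained in $N_D(f(Y))$, the coefficient of $\tau$ in $\Phi(c)$ defines a homomorphism $M\to\K$. Its image lies in a cyclic subgroup, by (F3) if $\K=\Q$. It is therefore zero.

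\emph{Step 2: returning to $Y$.} Let $c$ be an edge loop of length $\ell$ in $Y$. By the linear isoperimetric inequality, we can choose $\beta$ supported in a set $W$ that contains the images of the vertices of $c$ and has at most $C\ell$ elements, with $C$ independent of $c$. By (F2) and Step 1, $\Phi(c)$ is supported in
\[S=N_D(W)\cap N_D(f(Y)).\]
For each $w\in W\cap N_{2D}(f(Y))$ choose $y_w\in Y$ with $\dist(f(y_w),w)\leq2D$. For $x\in S$ choose $w\in W$ within $D$ of $x$, and put $g(x)=y_w$. Then $\dist(fg(x),x)\leq3D$ and $|g(S)|\leq C\ell$.

Let $V$ consist of $g(S)$ and the vertices of $c$. Choose $s$, independently of $c$, such that $\dist(fy,fy')\leq7D$ implies $\dist(y,y')\leq s$. Then $g\colon P_D(S)\to P_s(V)$ is simplicial. For every edge $\{y,y'\}$ of $c$, the set $\{y,y',gf(y),gf(y')\}$ is a simplex of $P_s(V)$. Hence $c$ is homologous in $P_s(V)$ to $g_\#f_\#c=\partial g_\#\Phi(c)$. Since $|V|\leq(C+1)\ell$, Proposition~\ref{prop:criterion} shows that $Y$ is hyperbolic.
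\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hyperbolicity implies type $\FP_2(R')$ by Lemma~\ref{lem:rips}. For the converse we may assume that $G$ is non-compact, since otherwise $H$ is bounded. Replace $H$ by a quasi-isometric graph $Y$, and $G$ by a quasi-isometric graph $X$ of bounded valence.

Let $m$ be the characteristic of $R$. If $m=0$, put $\K=\Q$. Otherwise some prime $p$ dividing $m$ is not a unit in $R'$, and we put $\K=\F_p$. By Proposition~\ref{prop:transfer}, it suffices to find filling operators over $\K$.

Let $P=P_d(X)$ with $d\geq8\delta$ even, and let $k>2$. Proposition~\ref{prop:limit} gives $H_c^k(P;R)=0$. The universal coefficient theorem for the free complex $C_c^*(P;\Z)$ then gives
\[H_c^k(P;\Z)\otimes R=0\qquad\text{and}\qquad\Tor(H_c^{k+1}(P;\Z),R)=0.\]
Both equalities persist with $\K$ in place of $R$. For the first, $R\otimes\K$ is a non-zero $\K$-vector space. The second is automatic for $\Q$, and for $\F_p$ it follows from left exactness of $\Tor$, since $R$ has an additive subgroup of order $p$.

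Thus $H_c^k(P;\K)=0$ for all $k>2$. Apply Proposition~\ref{prop:contraction} with $n=2$. The local map $\pi=\id-\partial h_2$ satisfies (F1)--(F3) for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asdim}]
We may assume that both spaces are graphs. By Lemma~\ref{lem:rips} and Proposition~\ref{prop:transfer}, it suffices to show that $X$ has filling operators over $\Q$.

Fix $d$. Since $\asdim X\leq2$, there is a partition of $X$ into sets of diameter at most some $b$, coloured with three colours, such that distinct sets of one colour are more than $d$ apart. Let $q\colon X\to X$ collapse each set to one of its points, and put $D=d+2b$. Then $q\colon P_d(X)\to P_D(X)$ is simplicial and contiguous to the inclusion. So $q_\#-\id=\partial E+E\partial$ for an integral chain homotopy $E$ with $E\sigma$ supported in $\sigma\cup q(\sigma)$.

Two of the four vertices of any $3$-simplex have the same colour, and hence the same image. Thus $q_\#$ vanishes on $3$-chains. On $2$-chains put
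\[\pi=q_\#-E\partial=\id+\partial E.\]
Then $\partial\pi=\partial$ and $\pi\partial=\partial q_\#=0$, and (F2) and (F3) hold by construction.
\end{proof}

\section{Sharpness of the condition on the rings}\label{sec:example}

We now prove Theorem~\ref{thm:sharp}. Let $m$ be the characteristic of $R$. As it is a unit in $R'$, we have $m\geq2$. We construct a hyperbolic group which has dimension at most two over $R$, but in which complements of balls have no first homology over $\Z[1/m]$. For compacta whose dimension over $\F_p$ is smaller than their rational dimension, compare Dranishnikov~\cite{Dr07}.

\subsection{The link}
For a simplex $\sigma$ of a complex $L$, let $L-\sigma$ be the full subcomplex on the vertices outside $\sigma$. It is a deformation retract of the complement of the closed simplex $\sigma$.

\begin{lem}\label{lem:link}
There is a finite $2$-dimensional flag complex $L$ without induced $4$-cycles, with distinct pairwise non-adjacent vertices $u_1,v_1,\dots,u_N,v_N$ whose links are $5$-cycles, such that the following hold.
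\begin{enumerate}
\item $H_2(L;\Z[1/m])\neq0$. For every simplex $\sigma$, possibly empty, $L-\sigma$ is non-empty and connected, and $H_1(L-\sigma;\Z[1/m])=0$.
\item Let $p$ be a prime dividing $m$. Every $2$-cycle of $L$ over $\F_p$ vanishes on all triangles containing some $v_i$. If it also vanishes on all triangles containing some $u_i$, then it is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Triangulate a $3$-dimensional lens space with first homology $\Z/m$ so that an embedded edge loop $\gamma$ represents a generator. Let $L_0$ be the $2$-skeleton, and let $N$ be its number of triangles. Let $L_1=L_0\cup\Delta$, where $\Delta$ is a triangulated disc with at least $N$ triangles and $\Delta\cap L_0=\partial\Delta=\gamma$.

Let $L$ be Dranishnikov's subdivision~\cite{Dr99} of $L_1$, defined as follows. Bisect every edge. Inside each triangle $a_1a_2a_3$ place a smaller triangle $b_1b_2b_3$, and join $b_i$ to $a_i$ and to the midpoints of the two sides at $a_i$. The neighbours of $b_i$ span an induced $5$-cycle, and two non-adjacent ones have no common neighbour outside the star of $b_i$. A cycle avoiding all such interior vertices has length at least six. So $L$ is flag and has no induced $4$-cycle. Choose one interior vertex $u_i$ in each triangle of $L_0$, and one interior vertex $v_i$ in each of $N$ different triangles of $\Delta$.

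(1) The boundary of a tetrahedron of the lens space gives a non-zero class in $H_2$. Also $L$ is connected and $H_1(L;\Z)=0$. Now let $\sigma$ be non-empty. It has a vertex $x$, interior to a simplex $\tau$ of $L_1$, such that $\sigma$ lies in the open star of $\tau$. Indeed, take an old vertex if $\sigma$ has one, otherwise a midpoint if it has one, and otherwise any vertex. For a subcomplex $J$ of $L_1$, let $J^\tau$ consist of the simplices of $J$ not containing $\tau$. Radial projection from $x$ shows that $L-\sigma\simeq L_1^\tau$.

The complex $L_0^\tau$ is the $2$-skeleton of the lens space or of a deformation retract of the punctured lens space. So it is connected with first homology $\Z/m$. By excision, $H_*(L_1^\tau,L_0^\tau)=H_*(\Delta^\tau,\gamma^\tau)$. This is the homology of a disc relative to its boundary, with at most one point removed from the pair, and it vanishes in degrees $0$ and $1$. Hence $L_1^\tau$ is connected and $H_1(L_1^\tau;\Z)$ is a quotient of $\Z/m$.

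(2) A $2$-cycle has a constant coefficient on the coherently oriented triangles subdividing $\Delta$. This coefficient annihilates $[\gamma]\neq0$ in $H_1(L_0;\F_p)$, so it is zero. The cycle also has a constant coefficient on each subdivided triangle of $L_0$, which gives the last assertion.
\end{proof}

\subsection{The group}
Let $I$ be the vertex set of $L$, and call the $u_i$ and $v_i$ \emph{marked}. Let $Q_L\subseteq[-1,1]^I$ consist of the points $x$ for which $\{v:|x_v|<1\}$ is empty or a simplex of $L$. This is a cube complex in which every vertex link is $L$. Let $Q^+$ be the part of $Q_L$ where all marked coordinates are non-negative.

For marked $u$, put $F_u=Q^+\cap\{x_u=0\}$. Since marked vertices are pairwise non-adjacent, the $F_u$ are disjoint. Each is isomorphic to $Q_{C_5}\times\{\pm1\}^{|I|-2N-5}$, where $C_5$ is the $5$-cycle. For each $i$, glue $F_{u_i}$ to $F_{v_i}$ by an isomorphism of square complexes. The half-cubes of $Q^+$ then pair up into cubes, and we obtain a finite connected $3$-dimensional cube complex. Every vertex link is still $L$, but an edge that corresponds to $u_i$ at one end now corresponds to $v_i$ at the other.

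Let $G$ be its fundamental group and $\Sigma$ its universal cover. The links are flag and have no induced $4$-cycles. By Gromov's criteria (\cite[\S4.2.C]{Gr}, see also~\cite[Appendix I]{Da}), $\Sigma$ is $\mathrm{CAT}(0)$ and $G$ is torsion-free and hyperbolic.

\begin{lem}\label{lem:dim}
$\dim_R\bd G\leq1$.
\end{lem}

\begin{proof}
Let $p$ be a prime dividing $m$. The dual of $H_c^3(\Sigma;\F_p)$ is the space of possibly infinite cellular $3$-cycles. Such a cycle $w$ induces a $2$-cycle in the link of each vertex. By Lemma~\ref{lem:link}(2), $w$ vanishes on every cube containing an edge with an end of type $v_i$. These are also the edges with an end of type $u_i$, so by the same lemma all the induced cycles are zero. Hence $w=0$.

The group $G$ acts freely and cocompactly on the contractible complexes $\Sigma$ and $P$, where $P$ is a Rips complex of a Cayley graph. Therefore
\[H_c^k(P;\F_p)\cong H^k(G;\F_p[G])\cong H_c^k(\Sigma;\F_p)=0\qquad(k>2),\]
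and $\dim_{\F_p}\bd G\leq1$ by Proposition~\ref{prop:contraction}. Finally, the additive group of $R$ has a finite filtration whose quotients are vector spaces over fields $\F_p$ with $p\mid m$. \v{C}ech cohomology of compact pairs commutes with direct sums of coefficients, so the coefficient exact sequences give the lemma.
\end{proof}

\subsection{The graph}
Give the vertices of $\Sigma$ the edge-path metric. For vertices $o$ and $x$ of a $\mathrm{CAT}(0)$ cube complex, the edges at $x$ leading closer to $o$ span a simplex $\sigma$ of the link. All other edges lead farther from $o$, and any cube spanned by them has $x$ as its unique vertex closest to $o$. We call $L-\sigma$ the \emph{ascending link} of $x$. It is non-empty, so $\Sigma$ is unbounded.

Choose vertices $o_1,o_2,\dots$ such that the balls $B(o_j,j+3)$ are pairwise disjoint. Let $Z$ be the union of the cubes with no vertex in $\bigcup_jB(o_j,j)$, and let $Y$ be its $1$-skeleton. The first step below is the Morse-theoretic argument of Brady and Meier~\cite{BrM}.

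\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:dim}, it remains to check three properties of $Y$. Homology is taken over $\Z[1/m]$.

\emph{Step 1: $Y$ is connected and of type $\FP_2(R')$.} Delete the vertices of $B(o_j,j)$ one at a time, in order of distance from $o_j$, together with the cubes containing them. When $x$ is deleted, its link in the remaining complex is its ascending link $L-\sigma$. The relative homology of this step in degree $i$ is $\widetilde H_{i-1}(L-\sigma)$, which vanishes for $i\leq2$ by Lemma~\ref{lem:link}(1). The relative chain complex of $(\Sigma,Z)$ is the direct sum of the contributions of the balls. Hence $H_i(\Sigma,Z)=0$ for $i\leq2$, so $Z$ is connected and $H_1(Z)=0$.

Boundaries of squares bound in $P_2(Y)$, so $Y$ is of type $\FP_2(\Z[1/m])$. As $R'$ is a $\Z[1/m]$-module, $Y$ is also of type $\FP_2(R')$.

Let $\Sigma_j$ be the union of the cubes not containing $o_j$; it is a deformation retract of $\Sigma\setminus\{o_j\}$. The same argument gives $H_2(\Sigma_j,Z)=0$. So, for every $j$,
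\begin{equation}\label{eq:onto}
H_2(Z)\longrightarrow H_2(\Sigma\setminus\{o_j\})\cong H_2(L)\neq0\quad\text{is onto.}
\end{equation}

\emph{Step 2: $Y$ coarsely embeds in $G$.} Define the \emph{depth} of $x\in B(o_j,j)$ to be $j+1-\dist(x,o_j)$, and give the vertices of $Y$ depth zero. Consider an edge path in $\Sigma$ with endpoints in $Y$ and maximal depth $k\geq1$. At a vertex $x$ of depth $k$, both adjacent edges of the path are ascending. Join them in the ascending link by a path with at most $|I|$ edges. The corresponding squares give a detour around $x$, of length at most $2|I|$, through vertices of smaller depth.

Doing this at every vertex of depth $k$ lowers the maximal depth and multiplies the length by at most $|I|$. A path of length $t$ has maximal depth at most $t$. So vertices of $Y$ at distance $t$ in $\Sigma$ are at distance at most $t|I|^t$ in $Y$. The inclusion of $Y$ in the $1$-skeleton of $\Sigma$ is therefore a coarse embedding, and this $1$-skeleton is quasi-isometric to $G$.

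\emph{Step 3: $Y$ is not hyperbolic.} Otherwise $P_d(Y)$ is contractible for some $d\geq3$. By induction over skeleta, define $\iota\colon Z\to P_d(Y)$ taking each cube into the simplex on its vertices, and $\psi\colon P_d(Y)\to\Sigma$ taking each simplex into the $\mathrm{CAT}(0)$ convex hull of its vertices. Then $\psi\iota$ takes each cube of $Z$ into itself, so it is homotopic to the identity within $Z$. The image of $\psi$ lies within $\mathrm{CAT}(0)$ distance $d$ of $Y$, so it misses $o_j$ for large $j$. For such $j$ the inclusion $Z\to\Sigma\setminus\{o_j\}$ is null-homotopic, contradicting~\eqref{eq:onto}.
\end{proof}

\end{document}
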